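# Supersymmetric Extensions of Dispersionless Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that every Hamiltonian hierarchy of hydrodynamic type with a nondegenerate local bracket has, locally in field space, supersymmetric extensions with an even bracket. Every number $N$ of supersymmetries that can act linearly on the fields is attained. We turn any Lax function of the bosonic hierarchy into one for an extension, and recover the dispersionless sTB hierarchy as a two-field example. We also classify the extensions whose characteristic velocities are in general position.

## 1 Introduction:

Bosonic dispersionless models have a well developed general theory. A nondegenerate Poisson bracket of hydrodynamic type is constant in flat coordinates [1], diagonalizable Hamiltonian systems are integrable [2], and every Frobenius manifold carries a hierarchy [3]. Their supersymmetric versions have mostly been found one at a time. Following the dispersionless sKdV equation [4], Das and Popowicz [5] obtained the Lax function of the dispersionless supersymmetric two boson (sTB) hierarchy. They later supersymmetrized the polytropic gas [6]. There they left open a systematic construction of Lax functions, found no extension of the second series of conserved charges, and asked whether their supersymmetric elastic medium is integrable. Other individual models appear in [7,8].

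Two general constructions are known: the B-extension [9,10], whose bracket is odd, and the super extension of the principal hierarchy [11]. In both, the bosonic evolution equations contain no fermions. To our knowledge there has been no general construction, and no classification, of the interacting models with an even bracket to which the dispersionless sTB belongs. We give both here.

Our change of variables is modelled on nonlinear realizations of supersymmetry [12] and their relation to linear ones [13]. It is akin to a generalized reciprocal transformation [14], or a $T\bar T$ type deformation [15], driven by fermion bilinears. Reciprocal transformations in superspace were studied in [16]. The proofs below do not rely on these works.

In section **2**, we couple an arbitrary hierarchy to fermions. In section **3**, we obtain $N$-extended supersymmetry and allow for dispersion. In section **4**, we give the Lax description and recover the dispersionless sTB. Section **5** contains the classification and the answer for the elastic medium. We conclude in section **6**.

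## 2 Coupling a Hierarchy to Fermions:

Let $u$ be a bosonic and $\psi$ a fermionic field with values in $V=\mathbb R^n$. A dot denotes a nondegenerate symmetric product on $V$, of any signature. It is used to define gradients $\nabla h$, Hessian operators $h''$ and adjoints. We work in a ball around a point $u_*$ with $u_*\cdot u_*\ne0$, and shrink the ball when necessary.

A density is a polynomial in $\psi$ and the $x$-derivatives of $u,\psi$, with coefficients smooth in $u$. Functionals are densities modulo total derivatives. An even functional $H$ generates the flow
$$u_t=X_x,\qquad \psi_t=Y,\qquad\text{where}\quad \delta H=\int (X\cdot\delta u+Y\cdot\delta\psi),\tag{1}$$
and $\{H,G\}=dG/dt$. An odd functional is first multiplied by an odd constant. With $\Phi=\psi+\theta u$ and $D=\partial_\theta+\theta\partial_x$, eq. (1) reads $\Phi_t=D\,\delta H/\delta\Phi$. This is the Hamiltonian structure of the dispersionless sTB, for $n$ fields. The momentum is
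$$P=\tfrac12\int(u\cdot u-\psi\cdot\psi_x).\tag{2}$$

The *degree* of a monomial is its number of fermions. Its *weight* is its number of $x$-derivatives minus half its degree. Dispersionless Hamiltonians are the even functionals of weight zero. A monomial of degree $d$ has at least $d-n$ derivatives, so the degree is bounded at each weight. This makes the iterations below terminate.

A *hierarchy* is a linear space $\mathcal H$ of functions $h(u)$ with commuting Hessians. This says that the forms $\nabla g\cdot d\nabla h$ are closed, or equivalently that the functionals $\int h$ commute. We may always assume that $\mathcal H$ contains $u\cdot u$ and the affine functions.

Choose the following data, summing over repeated indices $a,b$:

- a commutative algebra $\mathcal A\ni1$ of self-adjoint operators on $V$, with basis $E_a$;
- a function $\rho=\rho^aE_a$, with $\rho^a\in\mathcal H$, which has a smooth invertible square root in $\mathcal A$;
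- functions $\Omega^{ab}$ such that
$$d\Omega^{ab}=\nabla\rho^a\cdot d\nabla\rho^b,\qquad \Omega^{ab}+\Omega^{ba}=\nabla\rho^a\cdot\nabla\rho^b .\tag{3}$$

The two conditions in (3) are compatible, and fix $\Omega$ up to an antisymmetric constant matrix.

Introduce a boson $y$ and a fermion $\chi$. Put $\sigma(A)=\frac12\chi\cdot A\chi_x$ for $A\in\mathcal A$, and $\sigma_a=\sigma(E_a)$. With all functions evaluated at $y$, define
$$u=y+\sigma_a\nabla\rho^a,\qquad \psi=R^{1/2}\chi,\qquad R=R^aE_a,\qquad R^a=\rho^a+\Omega^{ab}\sigma_b .\tag{4}$$
The $\sigma_a$ are nilpotent, so $R^{1/2}$ is a finite series. The substitution preserves weight and can be inverted by iteration in the degree. Since $\chi\cdot A\chi=0$ for self-adjoint $A$, we have
$$T(A):=\tfrac12\psi\cdot A\psi_x=\sigma(RA).$$

For $h\in\mathcal H$, choose primitives $\omega_h^a$ and define $j_h^a$ by
$$d\omega^a_h=\nabla h\cdot d\nabla\rho^a,\qquad j^a_h=\nabla h\cdot\nabla\rho^a-\omega_h^a .\tag{5}$$
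Then $dj_h^a=\nabla\rho^a\cdot d\nabla h$, so $j^a_h$ is a flux of $\rho^a$ along the flow of $h$. For such $h$, and for constant $e\in V$, set
$$\hat h=h(y)+\sigma_a\omega_h^a(y),\qquad \hat H=\int\hat h,\qquad Q_e=\int e\cdot R\chi .\tag{6}$$
Thus $\hat H$ is a dispersionless Hamiltonian with bosonic limit $\int h$. The components of $u$ and the $R^a$ are themselves of the form $\hat h$.

**Theorem 1.** *For all $h,g\in\mathcal H$ and all choices of primitives,*
$$\{\hat H,\hat G\}=0,\qquad \{\hat H,Q_e\}=0,\qquad \{Q_e,Q_{e'}\}=\int e\cdot Re' .\tag{7}$$

To prove this, we find the flow of $\int(\hat h+\varepsilon\cdot R\chi)$, where $\varepsilon$ is a constant odd vector. Define the $\mathcal A$-valued density $W$ and the densities $\tau_a$ by
$$RW=(j^a_h+\Omega^{ab}\tau_b)E_a,\qquad \tau_a=\sigma(WE_a)+\tfrac12\varepsilon\cdot E_a\chi .\tag{8}$$
These linear equations have a unique solution, since $\rho$ is invertible and $\sigma$ is nilpotent. From (3)-(6),
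$$\delta\hat h=\nabla h\cdot\delta u-j_h^a\,\delta\sigma_a,\qquad \delta R^b=\nabla\rho^b\cdot\delta u-\Omega^{ab}\delta\sigma_a .\tag{9}$$
Holding $W$ fixed in $\delta T(W)$, we also have
$$\delta T(W)=(RW)^a\delta\sigma_a+\sigma(WE_b)\,\delta R^b,$$
$$\delta(\varepsilon\cdot R\chi)=R^{1/2}\varepsilon\cdot\delta\psi+\tfrac12(\varepsilon\cdot E_b\chi)\,\delta R^b .$$
When these are added to $\delta\hat h$, the terms in $\delta\sigma_a$ cancel by (8), leaving
$$\delta(\hat h+\varepsilon\cdot R\chi)=(\nabla h+\tau_a\nabla\rho^a)\cdot\delta u+R^{1/2}\varepsilon\cdot\delta\psi-\delta T(W).\tag{10}$$
Hamilton's equations are therefore
$$u_t=(\nabla h+\tau_a\nabla\rho^a)_x,\qquad \psi_t=W\psi_x+\tfrac12W_x\psi+R^{1/2}\varepsilon .\tag{11}$$

Now consider the flow
$$\chi_t=W\chi_x+\varepsilon,\qquad \big(1+\sigma_a(\rho^a)''\big)y_t=\big(h''+\tau_a(\rho^a)''\big)y_x .\tag{12}$$
The first equation gives $\sigma_{a,t}=\tau_{a,x}$. The second then gives
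$$\hat g_t=(F+\tau_a\omega^a_g)_x,\qquad dF=\nabla g\cdot d\nabla h .\tag{13}$$
For linear $g$, this is the first equation in (11). For $g=\rho^a$, it gives
$$R_t=(RW)_x,\qquad\text{and hence}\qquad (R\chi)_t=(RW\chi)_x+R\varepsilon .\tag{14}$$
Differentiating $\psi=R^{1/2}\chi$ now gives the second equation in (11). So (12) is the Hamiltonian flow in the new variables, and (7) follows from (13) and (14). ∎

## 3 $N$-Extended Supersymmetry:

Let $\kappa_{ij}$ be an $N\times N$ diagonal matrix with entries $\pm1$. Suppose the constant operators $\Gamma_i$ on $V$ satisfy
$$\Gamma_iu\cdot\Gamma_ju=\kappa_{ij}\,u\cdot u\qquad\text{for all }u.\tag{15}$$
By (1), this is the necessary and sufficient condition for the charges $Q_i=\int\Gamma_iu\cdot\psi$ to obey
$$\{Q_i,Q_j\}=2\kappa_{ij}P .\tag{16}$$
The case $N=1$, $\Gamma_1=1$ is always available.

Eqs. (3) and (4) show that $P=\hat H$ for $h=\frac12y\cdot y$ and $\omega^a_h=y\cdot\nabla\rho^a-\rho^a$. By (7), the charges $Q_{e_i}$ therefore obey (16) provided that
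$$e_i\cdot\rho\, e_j=\kappa_{ij}\,y\cdot y,\qquad (e_i\cdot E_ae_j)\,\Omega^{ab}=2\kappa_{ij}(y\cdot\nabla\rho^b-\rho^b).\tag{17}$$

The second condition can be arranged whenever the first holds. Take a basis $f_0=\frac12y\cdot y,f_1,\dots$ of the span of the $\rho^a$. Solve (3) on this basis with $\Omega(f_0,f_l)=y\cdot\nabla f_l-f_l$, and extend bilinearly.

One solution works for every hierarchy. Take $\mathcal A=\mathbb R$, $\rho=\beta\,y\cdot y$ with $\beta=1/(u_*\cdot u_*)$, $\Omega=2\beta\rho$ and $e_i=\Gamma_iu_*$. With $s=\beta\chi\cdot\chi_x$ and $\omega_h=2\beta h$, we find $u=(1+s)y$, $R=(1+s)\rho$ and
$$\hat h=Z^{-1}h(Zu),\qquad Z=\frac1{1+s}=1-\frac{\psi\cdot\psi_x}{u\cdot u}.\tag{18}$$

So far the supersymmetry acts nonlinearly. By a *canonical transformation* we mean a composition of constant isometries of $\psi$ and unit-time flows of even functionals $K$ of weight $-1$. Such a $K$ begins with $\frac12\int A(u)\psi\cdot\psi$, with $A$ skew. Its flow is $(u,\psi)\mapsto(u,e^{A}\psi)$ plus finitely many terms of higher degree, each found from a linear ordinary differential equation. Canonical transformations preserve brackets, weights, bosonic limits and $P$. At lowest order they realize any smooth field of isometries $\psi\mapsto O(u)\psi$ near $u_*$.

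**Theorem 2.** *Given (15), any odd functionals $Q'_i$ of weight $-\frac12$ obeying (16) are carried to the $Q_i$ by a canonical transformation. Consequently, every hierarchy extends to commuting dispersionless Hamiltonians invariant under all the $Q_i$.*

Write $Q'_i=\int q_i(u)\cdot\psi+\cdots$. The degree zero part of (16) says that the $q_i$ and the $\Gamma_iu$ have the same nondegenerate Gram matrix. Completing both sets to orthogonal frames gives a smooth isometry between them. We may thus assume $q_i=\Gamma_iu$.

Suppose that $Q'_i=Q_i+S_i+\cdots$, with $S_i$ of degree $d\geq3$ and the omitted terms of higher degree. The part of (16) of degree $d-1$ is
$$\delta_iS_j+\delta_jS_i=0,$$
where $\delta_i$ is the odd derivation commuting with $\partial_x$ such that $\delta_i\psi=\Gamma_iu$ and $\delta_iu=0$. Use as fermionic coordinates
$$\zeta^i=\kappa_{ii}\,\frac{\Gamma_iu\cdot\psi}{u\cdot u}$$
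and the components of $\psi$ orthogonal to all $\Gamma_iu$. Then $\delta_i=\partial/\partial\zeta^i$.

Assume that $S_1,\dots,S_{k-1}$ vanish, so that $\delta_jS_k=0$ for $j\le k$. We claim that $S_k$ has a density $f$ free of the undifferentiated variables $\zeta^1,\dots,\zeta^k$. Suppose $f$ is already free of $\zeta^1,\dots,\zeta^{j-1}$, and write $f=\zeta^ja+b$ with $a,b$ also free of $\zeta^j$. Since $\delta_jS_k=0$, we have $a=c_x$. For $l\le j$, the density $\delta_lc$ is annihilated by $\partial_x$ and has degree $d-2>0$, so it vanishes. Replacing $f$ by $b-\zeta^j_xc$ proves the claim by induction on $j$.

Now $K=\int\zeta^kf$ is even, has weight $-1$, and satisfies $\delta_jK=0$ for $j<k$ and $\delta_kK=S_k$. Its flow changes $Q'_j$ by $-\delta_jK$ plus terms of higher degree. It therefore removes $S_k$ and keeps the earlier $S_j$ zero. Induction on $k$, and then on $d$, proves the first statement. The second follows from Theorem 1 and (17). ∎

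Let us note three consequences. First, for $\Gamma_1=1$ the resulting Hamiltonians are superspace integrals. Indeed, invariance of $\int f$ means $Df=D^2c$ for some $c$, so $f=Dc$ up to a constant.

Second, integrability puts no restriction on $N$ beyond the kinematical condition (15). For a definite product, $N$ can be the Hurwitz-Radon number of $n$. For the TB hierarchy, $u\cdot u=2u_0u_1$, and $\Gamma_2=\mathrm{diag}(1,-1)$ gives $N=2$ with $\kappa=\mathrm{diag}(1,-1)$. In contrast to the $N=2$ model of [5], no bosons are added and the Hamiltonians are even.

Third, the data leading to (18) also allow dispersion. For any differential polynomial $h$, put $\hat H=\int(1+s)h$, where $u$ is replaced by $y$ and $\partial_x$ by $Z\partial_x$ inside $h$. Let $X_h$ be the variational derivative of $\int h$, with the same replacements. Treating $y$ and $s$ as independent,
$$\delta\hat H=\int\big((1+s)X_h\cdot\delta y+\omega\,\delta s\big)\tag{19}$$
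for some density $\omega$. Invariance under the reparametrizations $\delta y=fy_x$, $\delta s=(f+fs)_x$ gives $\omega_x=X_h\cdot y_x$.

Hence (9) holds under the integral, with $X_h$ in place of $\nabla h$ and with $j=2\beta(y\cdot X_h-\omega)$. This $j$ satisfies $j_x=\nabla\rho\cdot X_{h,x}$. The proof of Theorem 1 then gives (14) and
$$(1+s)y_t=X_{h,x}+2\beta\tau y_x,\qquad s_t=2\beta\tau_x .$$
Applying (19) to a second functional, we obtain
$$\{\hat H,\hat G\}=\int X_g\cdot X_{h,x}=\widehat{\{H,G\}} .$$
Thus *$H\mapsto\hat H$ is a homomorphism of Lie algebras into the functionals commuting with the $Q_{e_i}$.* By Theorem 2, every dispersive hierarchy with the Hamiltonian structure $\partial_x$ has a supersymmetric extension as well.

## 4 Lax Description and the Dispersionless sTB:

On the classical phase space, write $\{A,B\}_0=A_xB_p-A_pB_x$. Suppose that the bosonic flows of $h$ and of the $\rho^a$ have the Lax form $L_t=\{L,B\}_0$, with functions $B_h(p,y)$ and $B^a(p,y)$ respectively. Define $\hat L$ and $\hat B$ by
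$$\hat p=p+\sigma_aB^a(p,y),\qquad \hat L(\hat p)=L(p,y),\qquad \hat B(\hat p)=B_h(p,y)+\tau_aB^a(p,y).\tag{20}$$
The first relation is inverted by a finite Taylor expansion. In particular, $\hat L$ and $\hat B$ are rational in $\hat p$ if the bosonic functions are rational in $p$.

**Theorem 3.** *With $\omega^a_h$ as in (5) and $\varepsilon=0$, the flow of $\hat H$ satisfies $\hat L_t=\{\hat L,\hat B\}_0$.*

Where $L_p\neq0$, solve $L(p,y)=\Lambda$ for $p=p(\Lambda,y)$. The bosonic Lax equation is equivalent to $p_t=\partial_xB$ at fixed $\Lambda$. So $p(\Lambda,y)$ is a conserved density with fluxes $B_h$ and $B^a$. The derivation of (13) applies with $g=p$, $F=B_h$ and $\omega_g^a=B^a$, and gives $\hat p_t=\partial_x\hat B$ at fixed $\Lambda$. This is the asserted Lax equation, which extends by continuity to the zeros of $L_p$. ∎

The proof also shows that $\hat p(\Lambda)$ generates the extensions of the densities generated by $p(\Lambda)$. For the data of (18), the flow of $\rho$ is a translation, with $B=2\beta p$. Hence *every* bosonic Lax function has the extension $\hat L(p)=L(Zp,Zu)$. The transformation of Theorem 2, followed by $(\psi,u)\to(\Phi,D\Phi)$, puts these Lax equations in superspace.

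Let us now recover the model of [5]. Take $y\cdot y=2y_0y_1$, with $y_1>0$, and
$$E_1=1,\qquad E_2(y_0,y_1)=(y_1,0),\qquad \rho=y_1E_1+2y_0y_1E_2,\qquad e=(0,1).\tag{21}$$
With $\Omega^{a1}=0$ and $\Omega^{a2}=2\rho^a$, conditions (3) and (17) hold. Put $s=\chi_1\chi_{1x}$, so that $s^2=0$. Choosing $\omega_h^1=0$ and $\omega^2_h=2h$, we get $\hat h=(1+s)h(y)$, and
$$u_0=(1+s)y_0+\sigma_1,\qquad u_1=(1+s)y_1,\qquad \psi=\sqrt{u_1}\,(\chi_0+y_0\chi_1,\ \chi_1).$$
The flow of $K=\frac12\int(\ln u_1)\psi_1\psi_0$ gives new canonical variables
$$\xi_0=\chi_0+y_0\chi_1,\qquad \xi_1=u_1\chi_1,\qquad J_0=u_0+\tfrac12(\chi_1\chi_0)_x,\qquad J_1=u_1 .\tag{22}$$
In these, $y=J-\chi_1\xi_x$ and $Q_e=\int J\cdot\xi$. For $\Phi_i=\xi_i+\theta J_i$ we have $\Phi_1/(D\Phi_1)=(1+s)(\chi_1+\theta)$, and so
$$\hat H=\int dx\,d\theta\ \frac{\Phi_1}{(D\Phi_1)}\,h\big((D\Phi_0),(D\Phi_1)\big).\tag{23}$$

For the TB hierarchy, $L=p-y_0+y_1/p$. The densities $\mathrm{Res}\,L^m$ are divisible by $y_1$, and (23) gives the polynomial Hamiltonians of the dispersionless sTB.

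For the Lax function, take $B^1=1$ and $B^2=2(p-L)$ in (20). Shift $\hat p$ by $\frac12(\chi_1\chi_0)_x$ and $\hat B$ by $\frac12(\chi_1\chi_0)_t$, which preserves the Lax equation. Then
$$\hat p=p+\chi_1\xi_{0x}-sJ_1/p,\qquad L=\hat p-J_0+J_1/p .$$
Since $(\hat p-p)^2=0$, eliminating $p$ takes one step. Renaming $\hat p$ as $p$ and passing to superfields, we obtain
$$\hat L=p-(D\Phi_0)+p^{-1}(D\Phi_1)-p^{-2}\Phi_{0x}\Phi_1+p^{-3}\Phi_{1x}\Phi_1 ,\tag{24}$$
which is the Lax function of [5].

Eq. (23) applies to every hierarchy with this product. For the polytropic gas, $\mathcal H$ consists of the solutions of $h_{y_1y_1}=y_1^{\gamma-3}h_{y_0y_0}$. The "Eulerian" solutions give the charges of [6]. The "Lagrangian" solutions give the second series that was not found there. Its members contain $(D\Phi_1)^{-1}$, the first being $\int dx\,d\theta\,\Phi_1(D\Phi_0)/(D\Phi_1)$.

## 5 Classification of the Extensions:

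We now show that the construction is generically exhaustive. In this section, indices $a,b,i,j$ are summed only when indicated. After integration by parts, any dispersionless Hamiltonian has the form
$$H=\int\Big(h(u)-\tfrac12\psi\cdot M\psi_x+\tfrac12C\psi\cdot\psi+\cdots\Big),\tag{25}$$
where $M(u)$ is self-adjoint, and $C$ is skew and linear in $u_x$. The lowest order parts of its flow are
$$u_t=h''u_x,\qquad \psi_t=\mathcal L\psi,\qquad \mathcal L=M\partial_x+\tfrac12M_x+C .$$
Let $G$ commute with $H$, and denote its corresponding objects by $g,\tilde M,\tilde C,\tilde{\mathcal L},\tilde t$. Then $[h'',g'']=0$ and
$$\mathcal L_{\tilde t}-\tilde{\mathcal L}_t+[\mathcal L,\tilde{\mathcal L}]=0 .\tag{26}$$
The coefficient of $\partial_x^2$ gives $[M,\tilde M]=0$.

Let $(v_i,w_i)$ be the joint eigenvalues of $h'',g''$, with eigenvector fields $r_i$. Let $(\mu_a,\nu_a)$ be those of $M,\tilde M$. We call $H,G$ *in general position* if, at $u_*$, these are $2n$ distinct points of the real plane, no three on a line. Let $\mathcal H$ be the hierarchy of all functions whose Hessians are diagonal in the frame $r_i$.

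**Theorem 4.** *Two commuting dispersionless Hamiltonians in general position are canonically equivalent to a pair $\hat H,\hat G$ of the form (6), with $\mathcal A$ the diagonal operators in an orthonormal basis of $V$. The $\rho^a$ are unique up to order and constant factors. If both Hamiltonians commute with an odd $Q$ of weight $-\frac12$ such that $\{Q,Q\}=2P$, then $Q$ becomes some $Q_e$, and (17) holds. In particular,*
$$y\cdot y=\sum_a(e\cdot E_ae)\,\rho^a .\tag{27}$$

The proof has four steps.

*Degree two.* Diagonalize $M$ and $\tilde M$ by a canonical transformation, and let $E_a$ be the projectors onto the basis vectors. Let $C_{abi}$ be the value of the entry $C_{ab}$ on $u_x=r_i$. For $a\ne b$, the coefficient of $\partial_x$ in (26) and the terms containing $u_{xx}$ give
$$(\nu_a-\nu_b)C_{abi}=(\mu_a-\mu_b)\tilde C_{abi},\qquad (w_i-\nu_a)C_{abi}=(v_i-\mu_a)\tilde C_{abi}.$$
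General position forces $C=\tilde C=0$.

Dropping the index $a$, the diagonal part of the coefficient of $\partial_x$ gives
$$(w_i-\nu)\,r_i(\mu)=(v_i-\mu)\,r_i(\nu).\tag{28}$$
Hence there is a unique one-form $\alpha$ with
$$d\mu=\alpha\circ(h''-\mu),\qquad d\nu=\alpha\circ(g''-\nu).\tag{29}$$
Put $b_{ij}=(\partial_{r_i}\alpha)(r_j)+\alpha(r_i)\alpha(r_j)$, using the flat derivative. In the exterior derivative of (29), the third derivatives of $h$ and $g$ cancel, and we get
$$b_{ij}\,(v_j-\mu,\ w_j-\nu)=b_{ji}\,(v_i-\mu,\ w_i-\nu).\tag{30}$$
By general position, $b_{ij}=0$ for $i\neq j$. Thus $\alpha=d\ln\rho^a$ for a positive function $\rho^a$, unique up to a factor. Since $b_{ij}=r_i\cdot(\rho^a)''r_j/\rho^a$, we have $\rho^a\in\mathcal H$. Canonical transformations do not change the velocities, so the uniqueness statement follows.

By (29), we can take $j_h^a=\rho^a\mu_a$ and $j_g^a=\rho^a\nu_a$. For any $\Omega$ satisfying (3), eq. (9) shows that $\hat H,\hat G$ then agree with $H,G$ through degree two.

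*Terms with three or more species of fermion.* Suppose that $H-\hat H$ and $G-\hat G$ begin with terms $S,\tilde S$ of degree $2k\ge4$. Commutativity gives
$$\partial_t\tilde S=\partial_{\tilde t}S,\tag{31}$$
where the time derivatives now denote the lowest order flows. The derivations $(\partial_0,\partial_1,\partial_2)=(\partial_x,\partial_t,\partial_{\tilde t})$ commute. They preserve the number of factors of each species $\psi_a$, so we may fix these numbers. For densities, (31) reads $\sum_i\partial_if_i=0$, with $\int f_1=\tilde S$ and $\int f_2=-S$.

Resolve each derivative of $u$ along the $r_i$, and order monomials by the number $m$ of these bosonic factors. As in the symbolic method [17], attach a variable $p_l$ to each factor, so that differentiating the factor multiplies by $p_l$. Densities with given types of factors become polynomials, symmetric in like bosons and antisymmetric in like fermions. Modulo terms with larger $m$, the three derivations act as multiplication by linear forms $\ell_0,\ell_1,\ell_2$. The coefficients of $p_l$ in these forms are $(1,v_i,w_i)$ or $(1,\mu_a,\nu_a)$, according to the type of the factor.

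If three species occur, the forms are independent by general position. They can then be used as coordinates, smoothly in $u$. Exactness of the Koszul complex shows that $\sum_i\ell_if_i=0$ implies $f_i=\sum_j\ell_jf_{ij}$, with $f_{ij}=-f_{ji}$. The $f_{ij}$ can be given the required permutation symmetry by averaging, because the $\ell_i$ are invariant.

Subtract the corresponding densities and repeat with the next $m$. Since $m$ is bounded, we obtain $f_i=\sum_j\partial_jf_{ij}$ exactly. Therefore $S=\partial_tK$ and $\tilde S=\partial_{\tilde t}K$, where $K=\int f_{12}$ has weight $-1$. The flow of $K$ removes these terms without affecting lower degrees.

*Terms with at most two species.* A monomial with $d_a$ factors of one species needs at least $d_a(d_a-1)/2$ derivatives on them. With at most two species, it therefore needs at least $k(k-1)$ derivatives in all, while weight zero allows exactly $k$. The only possibility is $k=2$ with
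$$S=\int f(u)\,\sigma_a\sigma_b,\qquad \tilde S=\int\tilde f(u)\,\sigma_a\sigma_b,\qquad a\neq b .$$
Using $\partial_{\tilde t}\sigma_a=(\nu_a\sigma_a)_x$, we find
$$\partial_{\tilde t}S=\int\Big[f(\nu_a-\nu_b)\sigma_{a,x}+(f_{\tilde t}-\nu_bf_x+f\nu_{a,x})\sigma_a\Big]\sigma_b ,$$
and similarly for $\partial_t\tilde S$. Varying $\chi_b$ shows that the two square brackets must be equal.

The coefficient of $\sigma_{a,x}$ gives $(f,\tilde f)=c(u)\,(\mu_a-\mu_b,\ \nu_a-\nu_b)$. In the coefficient of $\sigma_a$, the terms without derivatives of $c$ cancel by (28), leaving
$$\big[(w_i-\nu_b)(\mu_a-\mu_b)-(v_i-\mu_b)(\nu_a-\nu_b)\big]\,r_i(c)=0 .$$
So $c$ is constant. Now add $c$ to $\Omega^{ab}$ and $-c$ to $\Omega^{ba}$, at fixed $u,\psi$. Since $T(E_a)=\sigma_aR^a$, this changes $\sigma_a$ by $-c\sigma_a\sigma_b/\rho^a$ and $\sigma_b$ by $c\sigma_a\sigma_b/\rho^b$ in degree four. By (9), $\hat H$ and $\hat G$ change by exactly $S$ and $\tilde S$ in that degree. Induction on $k$ now proves $H=\hat H$ and $G=\hat G$.

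*The supercharge.* Replacing $H$ by a combination of $H$ and $G$, we may assume that all the $v_i,\mu_a$ are distinct. Write the linear part of $Q$ as $\int e(u)\cdot\rho\chi$. Its conservation gives $(v_i-\mu_a)r_i(e_a)=0$, so $e$ is constant.

The lowest term $S$ of $Q-Q_e$ has degree $2k+1\geq3$, has $k$ derivatives, and satisfies $\partial_tS=0$. Each of its monomials contains at least two species, so $\ell_0$ and $\ell_1$ are independent. The Koszul argument for these two forms shows that the density of $S$ is a total derivative. Hence $Q=Q_e$.

Finally, $\int e\cdot Re=2P$ gives the first condition in (17). The two sides of the second then differ by constants, which vanish because the $\int\sigma_b$ are linearly independent. ∎

Conversely, section 3 realizes every splitting (27) into positive conserved densities. The constants in $j_h^a,j_g^a$ place the points $(\mu_a,\nu_a)$ anywhere at $u_*$, so general position can be arranged whenever the bosonic points allow it. For example, the TB hierarchy has an extension for every splitting $2y_0y_1=\rho^1-\rho^2$. These form a family with functional parameters, in addition to the model of [5].

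The first step of the proof also settles the question about the elastic medium in [6]. Its Hamiltonian is
$$H=\int dx\,d\theta\left[\tfrac12\Phi_0(D\Phi_0)+\frac{\Phi_1(D\Phi_1)^{\gamma-2}}{(\gamma-1)(\gamma-2)}\right].\tag{32}$$
Take $\gamma>1$, $\gamma\neq2,3$ and $u_1>0$. Expanding (32) in components gives
$$v_i=\pm u_1^{(\gamma-3)/2},\qquad \mu=\pm\sqrt{\tfrac2{\gamma-1}}\;u_1^{(\gamma-3)/2}.$$
These four velocities are distinct, so (28)-(30) hold for any commuting dispersionless $G$. Eq. (29) gives
$$\alpha=\pm\sqrt{\tfrac{\gamma-1}2}\;u_1^{(1-\gamma)/2}\,(du_0+\mu\,du_1),$$
which is not closed. Hence $b_{12}\neq b_{21}$, and (30) forces $(\mu,\nu)$ onto the line through the two bosonic points.

Writing $g''=A+Bh''$ with scalar functions $A,B$, we thus have $\nu=A+B\mu$. Then (29) gives $dA+\mu\,dB=0$ for both signs of $\mu$, so $A$ and $B$ are constant. Therefore *the bosonic limit of any dispersionless conserved density of (32) is a combination of $1,u_0,u_1,u_0u_1$ and $h$.* None of the higher bosonic charges survives. On the other hand, replacing the first term of (32) by $\frac12\Phi_1(D\Phi_0)^2/(D\Phi_1)$ gives a Hamiltonian of the form (23), for which all the charges of $\mathcal H$ survive.

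## 6 Conclusion

We have constructed supersymmetric extensions, with an even bracket, for all hierarchies of hydrodynamic type with a nondegenerate local Hamiltonian structure. These include the principal hierarchies of all Frobenius manifolds. The construction reaches every $N$ allowed by (15), carries Lax functions along, and contains the dispersionless sTB and the supersymmetric polytropic gas. In general position there are no other extensions.

The results are local in field space, and the extended Hamiltonians are usually not polynomial. The function $\hat B$ in (20) is explicit, but we do not claim that it is always a projection of a power of $\hat L$. The classification does not cover coinciding velocities, as occur in the dispersionless sTB itself. It remains to be seen whether the non-semisimple algebras $\mathcal A$ account for those cases, and which bosonic hierarchies admit polynomial extensions.
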